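# Deligne n-groupoids and the Maurer–Cartan space up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressler, Gorokhovsky, Nest and Tsygan proved that, for a nilpotent dg Lie algebra in degrees $\ge -1$, the nerve of the Deligne 2-groupoid is homotopy equivalent to Hinich's Maurer–Cartan space. We remove the restriction on degrees and determine the nerve up to isomorphism. For every $n\le\infty$ we construct a Deligne $n$-groupoid of finite type whose nerve is naturally isomorphic to the product of Getzler's space $\gamma(\mathfrak g)$ and a contractible simplicial vector space. We give a condition under which the second factor can be removed, and prove that it is necessary for varieties of algebras in degrees $-2,-1,0$. In particular, the natural form of a conjecture of Félix and Tanré is false.

## 1. Introduction

We work over a field of characteristic zero. Let $(\mathfrak g,\delta)$ be a nilpotent, cohomologically graded dg Lie algebra (DGLA), with lower central series $\mathfrak g=F^1\mathfrak g\supset F^2\mathfrak g\supset\cdots$. Let $\Sigma(\mathfrak g)=\mathrm{MC}(\Omega_\bullet\otimes\mathfrak g)$ be Hinich's simplicial set [H1], and let $\gamma(\mathfrak g)\subset\Sigma(\mathfrak g)$ be Getzler's [G1]. The former is naturally the product of the latter and a contractible simplicial vector space.

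A *simplicial groupoid* is a groupoid enriched in simplicial sets. We call it an *$n$-groupoid* if the Moore complexes of its automorphism groups vanish in degrees $\ge n$. For $n=1,2$ these are groupoids and strict 2-groupoids. We use the Eilenberg–Mac Lane nerve $\overline W$. It is isomorphic to the homotopy coherent nerve $\mathfrak N$ for 2-groupoids, and weakly equivalent to it in general [H3, CR].

### Previous results

* For $\mathfrak g$ in degrees $\ge0$, the nerve of the Deligne groupoid is equivalent to $\Sigma(\mathfrak g)$ [H1] and isomorphic to $\gamma(\mathfrak g)$ [G1].
* For $\mathfrak g$ in degrees $\ge-1$, there is a zigzag of equivalences $\mathfrak N\mathrm{MC}^2(\mathfrak g)\simeq\Sigma(\mathfrak g)$, where $\mathrm{MC}^2$ is the Deligne 2-groupoid [BGNT1]. A direct map is outlined in [BGNT2].
* For $\mathfrak g$ in degrees $-1,0$, Félix and Tanré [FT] prove that the realization of $\mathfrak g$, which is $\gamma(\mathfrak g)$ by [BFMT1], is naturally isomorphic to the classifying space of a crossed module. They conjecture an analogue in degrees $[-n,0]$, using Loday's $\mathrm{cat}^n$-groups.
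* Kapranov [K] relates *semiabelian* algebras, those with $[\mathfrak g^{<0},\mathfrak g^{<0}]=0$, to strict $\infty$-groupoids. Getzler [G2] announces an identification of his retraction $\Sigma\to\gamma$ with higher holonomy in this case.
* For arbitrary $\mathfrak g$, Hinich [H2] constructs a simplicial groupoid whose nerve is homotopy equivalent to $\Sigma(\mathfrak g)$; see also [Be]. It is infinite-dimensional whenever $\mathfrak g^{<0}\neq0$, and does not specialize to $\mathrm{MC}^2$.

### New results

Write $C^j(\Delta^\bullet;B)$ for the contractible simplicial vector space of normalized $j$-cochains with values in $B$.

**Theorem A.** *Let $1\le n\le\infty$. On nilpotent DGLAs with $\mathfrak g^i=0$ for $i\le -n$, there is a functor $\mathrm{Del}^n$ to $n$-groupoids and a natural isomorphism of simplicial sets*
$$\overline W\,\mathrm{Del}^n(\mathfrak g)\;\cong\;\gamma(\mathfrak g)\times\prod_{m=1}^{n-2}C^{m+1}(\Delta^\bullet;B_m(\mathfrak g)).$$
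*Here $B_m(\mathfrak g)$ is a finite sum of spaces $F^k\mathfrak g^{-j}$ with $k\ge2$ and $1\le j\le m$. For example, $B_1(\mathfrak g)=\bigoplus_{k\ge2}F^k\mathfrak g^{-1}$. Moreover:*

1. *In simplicial degree zero, $\mathrm{Del}^n(\mathfrak g)$ is the Deligne groupoid. Also $\mathrm{Del}^2=\mathrm{MC}^2$.*
2. *If each $\mathfrak g^i$ with $i\le0$ is finite-dimensional, the automorphism groups are finite-dimensional unipotent groups in each simplicial degree.*

Thus $\mathfrak N\,\mathrm{Del}^n(\mathfrak g)\simeq\Sigma(\mathfrak g)$ for every $n$. For $n=2$ the product is empty and $\mathfrak N\mathrm{MC}^2(\mathfrak g)\cong\gamma(\mathfrak g)$.

We next ask when some other groupoid has nerve exactly $\gamma(\mathfrak g)$. For $\mu\in\mathrm{MC}(\mathfrak g)$ put $\delta_\mu=\delta+[\mu,-]$ and $D_\mu=d+\delta_\mu$. Let $\mathfrak g_\mu$ be the truncated DGLA
$$\cdots\to\mathfrak g^{-2}\to\mathfrak g^{-1}\to Z^0(\mathfrak g,\delta_\mu)$$
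with differential $\delta_\mu$. Let $p:\Omega_\bullet\to E_\bullet$ be the projection onto Whitney's elementary forms. The simplicial vector space $\Gamma_\mu=Z^0(E_\bullet\otimes\mathfrak g_\mu)$ corresponds to $\mathfrak g_\mu$ under Dold–Kan. It carries the *Whitney bracket* $(x,y)\mapsto p[x,y]$. Consider the condition:

**(J)** The Whitney bracket on $\Gamma_\mu$ satisfies the Jacobi identity.

For $a\in\mathfrak g^{-k}$ and $b\in\mathfrak g^{-l}$ with $k,l\ge1$, put
$$a*b=l\,[\delta_\mu a,b]-(-1)^k k\,[a,\delta_\mu b].$$
For $a,b,c\in\mathfrak g^{-1}$, define an analogue of the Courant tensor:
$$T(a,b,c)=[a*b,c]+[b*c,a]+[c*a,b]\in\mathfrak g^{-2}.$$

**Theorem B.**

1. *Suppose (J) holds for every $\mu$. Then the Deligne groupoid extends to a simplicial groupoid $\mathrm{Del}(\mathfrak g)$ with automorphism groups $\exp\Gamma_\mu$, and $\overline W\,\mathrm{Del}(\mathfrak g)\cong\gamma(\mathfrak g)$ naturally.*
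2. *Condition (J) holds if $[a*b,c]=0$ for all $a,b,c$ of negative degree. If $\mathfrak g^i=0$ for $i<-2$, it holds if and only if $T=0$.*
3. *For every nilpotent simplicial Lie algebra $\mathfrak h$ there is a natural isomorphism $\overline W\exp\mathfrak h\cong\gamma(N\mathfrak h)$, where $N\mathfrak h$ is Quillen's normalized DGLA [Q].*

Part 2 covers semiabelian algebras. It also covers all algebras of class two, and all nonpositively graded algebras with zero differential. These can have nonzero higher Whitehead products, which strict $\infty$-groupoids cannot model.

**Theorem C.** *Let $\mathcal V$ be a class of DGLAs in degrees $[-2,0]$, of bounded nilpotency class, closed under subalgebras, quotients and products. There is a functor $G$ from $\mathcal V$ to simplicial groups with a natural isomorphism $\overline WG\cong\gamma$ if and only if $T=0$ throughout $\mathcal V$.*

No algebraicity of $G$ is assumed.

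**Corollary D.** *On the category of DGLAs in degrees $>-n$ and of class at most $w$, the functor $\gamma$ is naturally isomorphic to $\overline W$ of a functor to simplicial groupoids if and only if $n\le2$ or $w\le2$.*

So for $n\ge3$ some extra factor in Theorem A is unavoidable. The Félix–Tanré conjecture also fails in degrees $[-n,0]$ for every $n\ge2$, if it is read as in their theorem: the isomorphism is natural, and the classifying space is $\overline W$ of a functorially associated simplicial group. We make no claim about non-natural isomorphisms.

We claim no novelty for $n\le2$ or for the semiabelian case, which are close to the results listed above.

## 2. Preliminaries

### 2.1. Conventions and quoted results

The Moore complex of a simplicial vector space $V$ is $N_mV=\bigcap_{i\ge1}\ker d_i$, placed in degree $-m$, with differential $d_0$. The degenerate elements span a complement to $N_mV$ in $V_m$. We write $V_m^\circ\subset N_mV$ for the elements all of whose faces vanish. If $V$ is contractible, every map $\partial\Delta^m\to V$ extends to $\Delta^m$.

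The algebra $\Omega_m$ consists of polynomial forms on $\Delta^m$. We use coordinates $t_1,\dots,t_m$, with vertex $0$ at the origin, and let $\iota$ be contraction with $\sum t_i\partial_i$. The subcomplex $E_m$ is spanned by the constant forms $\xi$ and the forms $\iota\xi$. The simplicial chain projection $p$ is characterized by the fact that $p\omega$ and $\omega$ have equal integrals over all faces. Tensor products follow the Koszul sign rule.

Put $Z_\mu=Z^0(\Omega_\bullet\otimes\mathfrak g,D_\mu)=Z^0(\Omega_\bullet\otimes\mathfrak g_\mu)$. The radial Poincaré homotopy shows that
$$D_\mu:(\iota\Omega_m\otimes\mathfrak g)^{-1}\xrightarrow{\ \cong\ }\{x\in Z_{\mu,m}: x\text{ vanishes at vertex }0\}.\tag{1}$$
The same holds with $E,\Gamma$ in place of $\Omega,Z$.

We use two facts about $\gamma$.

**(G1)** There is a natural simplicial retraction $\rho:\Sigma(\mathfrak g)\to\gamma(\mathfrak g)$. It is the projection of the product decomposition mentioned in §1. For abelian $\mathfrak g$, we have $\gamma(\mathfrak g)=Z^1(E_\bullet\otimes\mathfrak g)$. See [G1], [Ba, §§1–2] and [G2, Theorem 1].

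**(G2)** Fix a vertex $i$ of $\Delta^r$. Evaluation at $i$ and integration over the positive-dimensional faces $F$ containing $i$ give a bijection
$$\gamma_r(\mathfrak g)\cong\mathrm{MC}(\mathfrak g)\times\prod_F\mathfrak g^{1-\dim F}.$$
See [G1, Lemma 5.3] and [Ba, §2].

### 2.2. The nerve

An $r$-simplex $x$ of $\overline W\mathcal G$ consists of objects $\mu_0,\dots,\mu_r$ and, for $i\le j$, a simplex $g_{ij}$ of $\mathcal G(\mu_j,\mu_i)$ parametrized by the face $[j,\dots,r]$. We require $g_{ii}=1$, and $g_{ij}g_{jk}=g_{ik}$ on $[k,\dots,r]$. Simplicial operators act by pullback.

Put $\tau(x)=g_{01}$. Then $x$ is freely determined by $d_0x$ and the arrow $\tau(x)$ with source $\mu_1$. We have
$$\begin{aligned}d_0\tau(x)&=\tau(d_1x)\tau(d_0x)^{-1},& d_i\tau(x)&=\tau(d_{i+1}x)\quad(i\ge1),\\ \tau(s_0x)&=1,&\tau(s_{i+1}x)&=s_i\tau(x).\end{aligned}\tag{2}$$

For a strict 2-groupoid, let $u_{ij}$ be the value of $g_{ij}$ at $j$. Whiskering the edge $g_{ij}|_{[j,k]}$ by $u_{jk}$ gives $c_{ijk}:u_{ij}u_{jk}\Rightarrow u_{ik}$. A simplex in the nerve of a groupoid is freely determined by the edges leaving its first vertex, and the relation $g_{ij}g_{jk}=g_{ik}$ on $[k,l]$ becomes $c_{ijl}c_{jkl}=c_{ikl}c_{ijk}$. This is the description of $\mathfrak N$ in [BGNT1, §2].

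### 2.3. Systems

Let $\mathcal C$ be the Deligne groupoid of $\mathfrak g$, so that $\mathrm{Aut}(\mu)=\exp Z^0(\mathfrak g,\delta_\mu)$. Let $O\subset\mathrm{MC}(\mathfrak g)$ be a union of gauge orbits.

A *system* over $O$ is a functor $\mu\mapsto\mathfrak s_\mu$ from $\mathcal C|_O$ to nilpotent simplicial Lie algebras such that:

* $\mathfrak s_{\mu,0}=Z^0(\mathfrak g,\delta_\mu)$, with the adjoint action of $\mathcal C$;
* each $e^y\in\mathrm{Aut}(\mu)$ acts on $\mathfrak s_\mu$ by $e^{\operatorname{ad}y}$.

Morphisms of systems over $O$ are the identity in degree zero. A system defines a simplicial groupoid with objects $O$:
$$\mathcal G(\mathfrak s)(\mu,\nu)=\mathcal C(\mu,\nu)\times_{\mathrm{Aut}(\mu)}\exp\mathfrak s_\mu,\qquad (ue^x)(ve^y)=uv\,e^{v^{-1}x}e^y.$$
Each arrow is uniquely $ue^z$, with $u$ in $\mathcal C$ and $z$ vanishing at vertex $0$.

For $x\in\overline W_{m+1}\mathcal G(\mathfrak s)$, define $z(x)\in\mathfrak s_{\mu_1,m}$ by $\tau(x)=ue^{z(x)}$. By (2), $z(x)$ is zero or degenerate when $x$ is degenerate.

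The system $Z$ gives Hinich's simplicial groupoid. Its arrows $\mu\to\nu$ are the elements of $\exp(\Omega_m\otimes\mathfrak g)^0$ carrying $\mu$ to $\nu$.

### 2.4. Two lemmas

Call a functor *elementary* if it is a finite sum $Q(\mathfrak g)=\bigoplus_{j\ge0}Q_j\otimes\mathfrak g^{-j}$, for fixed vector spaces $Q_j$. By (1) and (G2), the $r$-simplices with prescribed last vertex in $\overline W\mathcal G(Z)$ and in $\gamma(\mathfrak g)$ are naturally parametrized by elementary functors.

The first lemma is the usual induction on central extensions, as in [BGNT1].

**Lemma 1.** *Consider a class of pairs $(\mathfrak g,\mu)$, with $\mu\in\mathrm{MC}(\mathfrak g)$, closed under finite products and quotients and containing all abelian pairs $(\mathfrak a,0)$. Let $f_{\mathfrak g,\mu}:Q(\mathfrak g)\to Q'(\mathfrak g)$ be maps of sets, natural in the pair, with $Q,Q'$ elementary. If all $f_{\mathfrak a,0}$ are bijective, so are all $f_{\mathfrak g,\mu}$.*

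*The same holds for maps $Q(N\mathfrak h)\to Q'(N\mathfrak h)$ natural in a nilpotent simplicial Lie algebra $\mathfrak h$.*

*Proof.* Let $\mathfrak a$ be the last nonzero term of the lower central series. Addition $\mathfrak g\times\mathfrak a\to\mathfrak g$ is a morphism, so
$$f_{\mathfrak g,\mu}(x+y)=f_{\mathfrak g,\mu}(x)+f_{\mathfrak a,0}(y)\qquad(y\in Q(\mathfrak a)).$$
Thus $f_{\mathfrak g,\mu}$ maps each coset of $Q(\mathfrak a)$ bijectively onto a coset of $Q'(\mathfrak a)$. The induced map on cosets is the map for $\mathfrak g/\mathfrak a$, which is bijective by induction. The simplicial case is identical, since $N$ is exact. ∎

Similarly, natural maps of this kind are linear on abelian algebras, because addition and scalar multiplication are then morphisms.

**Lemma 2.** *Let $\mathfrak s\to\mathfrak t$ be a surjective morphism of systems with contractible kernels $\mathfrak i_\mu$. Suppose given linear projections $q:\mathfrak s_{\mu,m}\to\mathfrak i^\circ_{\mu,m}$ that kill degenerate elements and preserve a finite filtration of $\mathfrak s_{\mu,m}$ satisfying $[\mathfrak s_{\mu,m},F^i]\subset F^{i+1}$.*

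*Let $X\subset\overline W\mathcal G(\mathfrak s)$ consist of the simplices $x$ such that $qz(f^*x)=0$ for every simplicial operator $f^*$ with positive-dimensional output. Then $X\to\overline W\mathcal G(\mathfrak t)$ is an isomorphism.*

*Proof.* The map is the identity in dimensions $0$ and $1$. Let $\bar x$ be an $(m+1)$-simplex of the target, with $m\ge1$. By induction its faces have unique lifts $y_i\in X_m$, and these are compatible by uniqueness.

A lift of $\bar x$ with faces $y_i$ is the same as a lift $\tau$ of $\tau(\bar x)$ satisfying
$$d_0\tau=\tau(y_1)\tau(y_0)^{-1},\qquad d_i\tau=\tau(y_{i+1})\quad(i\ge1).$$
These prescribed faces are compatible by (2). The map on spaces of arrows is a principal fibration with contractible group $\exp\mathfrak i_{\mu_1}$, so it is a trivial Kan fibration. Hence one lift $ue^z$ exists, and all lifts are $ue^ze^b$ with $b\in\mathfrak i^\circ_{\mu_1,m}$.

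Write $\log(e^ze^b)=z+b+R(b)$. The lift lies in $X$ exactly when
$$b=-qz-qR(b).$$
If $b-b'\in F^i$, then $R(b)-R(b')\in F^{i+1}$. So this equation has exactly one solution. ∎

## 3. A decomposition of polynomial forms

For $k\ge1$, let $P_k\subset\Omega$ consist of the forms with coefficients of degree $\le k$ whose part of coefficient degree $k$ is killed by $\iota$. These are the spaces $\mathcal P_k^-\Lambda$ of [AFW]. We have
$$P_1=E,\qquad P_kP_l\subset P_{k+l},\qquad \bigcup_kP_k=\Omega.$$
Each $P_k$ is stable under $d$ and the radial homotopy, so $E\subset P_k$ is a quasi-isomorphism.

**Lemma 3.** *Each $P_k$ is a simplicial subcomplex. There are graded simplicial subspaces $U_{(k)}\subset\ker p$ for $k\ge2$, contractible in each form degree, such that $d$ is injective on $U=\bigoplus U_{(k)}$ and*
$$P_k=E\oplus\bigoplus_{i=2}^k\bigl(U_{(i)}\oplus dU_{(i)}\bigr).$$

*Proof.* Regard $\Delta^m$ as the hyperplane $s=1$, where $s=t_0+\dots+t_m$. Put $V_m=\operatorname{span}(t_0,\dots,t_m)$. Let $\beta=\sum\beta_e$ be a $j$-form on $\Delta^m$, decomposed by coefficient degree in $t_1,\dots,t_m$. Its unique extension to $s\ne0$ that is homogeneous of total weight $k+j$ and killed by the ambient Euler contraction is
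$$\sum_e\bigl(s^{k-e}\beta_e-s^{k-e-1}ds\,\iota\beta_e\bigr).$$
This is polynomial exactly when $\beta\in P_k$.

Thus $P_k^j$ is the kernel of the Euler contraction on $\mathrm{Sym}^kV_\bullet\otimes\Lambda^jV_\bullet$. It is obtained from the contractible simplicial vector space $V_\bullet=C^0(\Delta^\bullet)$ by a functor taking $0$ to $0$. Functors applied degreewise preserve simplicial homotopies, so $P_k^j$ is contractible.

Put $P'_k=P_k\cap\ker p$. It is an acyclic complex in each simplicial degree. Each $P'^j_k$ is contractible, being a summand of $P_k^j$. Let $Y_k\subset P'_k$ be the cocycles. Since $Y_k^0=0$, the exact sequences
$$0\to Y_k^j\to P'^j_k\to Y_k^{j+1}\to0$$
show that all $Y_k^j$ are contractible.

Inductively, let $U^j_{(k)}$ be a simplicial complement of $Y_k^j\oplus\bigoplus_{i<k}U^j_{(i)}$ in $P'^j_k$. It exists by Dold–Kan, because an acyclic subcomplex of a complex of vector spaces is a direct summand. It is contractible, and acyclicity gives $Y_k=\bigoplus_{i\le k}dU_{(i)}$. ∎

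Fix these choices once, independently of $\mathfrak g$. Define $\sigma:\Omega\to U$ to be zero on $E\oplus U$ and inverse to $d$ on $dU$. It is simplicial and satisfies $D_\mu\sigma+\sigma D_\mu=1-p$. Therefore
$$Z_\mu=\Gamma_\mu\oplus D_\mu\widehat C,\qquad \widehat C=(U\otimes\mathfrak g)^{-1},\tag{3}$$
where $x=px+D_\mu\sigma x$, and $\sigma D_\mu$ is the identity on $\widehat C$. The simplicial vector space $\widehat C$ is contractible and independent of $\mu$.

Also fix projections $\pi:U_m\to U_m^\circ$ that kill degenerate forms and preserve every $U^j_{(k)}$. Define
$$C=\bigoplus_{k\ge2}(U_{(k)}\otimes F^k\mathfrak g)^{-1}\subset\widehat C,\qquad \widehat B_m=\widehat C_m^\circ,\qquad B_m=C_m^\circ.$$
Then $C$ is contractible and $\pi C_m=B_m$.

The spaces $B_m$ have the form stated in Theorem A. Indeed, $U^j_{(k),m}$ is finite-dimensional and vanishes for $j\ge m$, while $U^0_{(k),1}$ is a line of functions vanishing at both endpoints.

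## 4. The nerve of Hinich's groupoid

For a sequence $B=(B_m)$, write $L(B)=\prod_{m\ge1}C^{m+1}(\Delta^\bullet;B_m)$. A simplicial map $X\to L(B)$ is the same as a family of functions $X_{m+1}\to B_m$ vanishing on degenerate simplices. Thus the functions
$$\varphi_m(x)=\pi\sigma z(x)$$
define a natural map $\varphi:\overline W\mathcal G(Z)\to L(\widehat B)$.

**Proposition 4.** *There is a natural map $\theta:\overline W\mathcal G(Z)\to\gamma(\mathfrak g)$, equal to the identity on vertices, such that*
$$\Phi=(\theta,\varphi):\overline W\mathcal G(Z)\longrightarrow\gamma(\mathfrak g)\times L(\widehat B)$$
*is an isomorphism.*

*Proof.* **Construction of $\theta$.** For $r\ge1$, fix a graded complement $R_r$ of $\Omega_r^\circ$ containing the degenerate forms. Restriction identifies $R_r$ with the forms on $\partial\Delta^r$.

We define $h(x)\in\exp(\Omega_r\otimes\mathfrak g)^0$ for each $r$-simplex $x$. Put $h=1$ on vertices. For $r\ge1$, require
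$$\log h(x)\in R_r\otimes\mathfrak g,\qquad d_0h(x)=h(d_0x)\tau(x)^{-1},\qquad d_ih(x)=h(d_ix)\quad(i\ge1).$$
The prescribed faces are compatible by induction and (2). For faces $0$ and $1$, the required equality is
$$h(d_0d_0x)\tau(d_0x)^{-1}(d_0\tau(x))^{-1}=h(d_0d_1x)\tau(d_1x)^{-1}.$$
For faces $0$ and $j\ge2$, use $d_{j-1}\tau(x)=\tau(d_jx)$. The other cases are simplicial identities. So $h(x)$ exists and is unique.

The element $s_ih(x)$ has degenerate logarithm. By induction and (2), it has the faces prescribed for $h(s_ix)$. Hence $h(s_ix)=s_ih(x)$.

Since $\tau(x)^{-1}\cdot\mu_0=\mu_1$, the assignment $x\mapsto h(x)\cdot\mu_0$ is a natural simplicial map to $\Sigma(\mathfrak g)$. Let $\theta$ be its composite with $\rho$.

**Bijectivity.** Apply Lemma 1 to simplices with a given last vertex. This reduces us to an abelian algebra $\mathfrak a$, for which all maps are linear. By (3),
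$$\overline W\mathcal G(Z)=\overline W\mathcal G(\Gamma)\oplus\overline W(D\widehat C).$$

The map $\varphi$ vanishes on the first summand. On the second it is a map of contractible simplicial vector spaces. The Moore cycles in dimension $m+1$ are $\widehat B_m$ on both sides, and $\varphi$ is the identity on them. A map of acyclic complexes that is bijective on cycles is an isomorphism.

It remains to show that $\theta$ is an isomorphism on the first summand. The Moore complexes of $\overline W\mathcal G(\Gamma)$ and $\gamma(\mathfrak a)$ are both
$$\cdots\to\mathfrak a^{-1}\to\mathfrak a^0\to Z^1(\mathfrak a),$$
with differentials nonzero multiples of $\delta$. By Yoneda's lemma, a natural endomorphism of the functor $\mathfrak a\mapsto\mathfrak a^{1-r}$ on complexes is a scalar. So $\theta$ acts by a scalar $\theta_r$ in each dimension $r\ge1$.

Since $\theta$ is a chain map and is the identity in dimension zero, $\theta_1\neq0$. The chain map condition also shows that $\theta_r\ne0$ implies $\theta_{r+1}\ne0$. ∎

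## 5. Proof of Theorem A

**Step 1: a subsystem of finite type.** The subspace $K=\sum_kP_k\otimes F^k\mathfrak g$ is a simplicial sub-DGLA of $\Omega\otimes\mathfrak g$. It contains $\mathfrak g$ and is stable under $p$ and $\sigma$. Hence
$$S_\mu=Z^0(K,D_\mu)=\Gamma_\mu\oplus D_\mu C$$
defines a subsystem of $Z$. We claim that
$$\overline W\mathcal G(S)=\Phi^{-1}\bigl(\gamma(\mathfrak g)\times L(B)\bigr).\tag{4}$$

The inclusion $\subset$ follows from $\pi C_m=B_m$. For the converse, let $x$ be an $(m+1)$-simplex of the right side, with $m\ge1$. By induction its faces lie in $\overline W\mathcal G(S)$. By (2), the faces of $c=\sigma z(x)$ then lie in $C$.

Choose $c'\in C_m$ with the same faces as $c$. Then
$$c-c'=\pi(c-c')=\varphi_m(x)-\pi c'\in B_m.$$
So $c\in C_m$ and $z(x)\in S_{\mu_1}$. This proves (4).

**Step 2: truncation.** Let $C'\subset C$ consist of the elements vanishing on all faces of dimension $\le n-2$. For $n=\infty$, take $C'=0$. Its Moore complex is
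$$N_mC'=\begin{cases}0&m\le n-2,\\ B_{n-1}&m=n-1,\\ N_mC&m\ge n.\end{cases}$$
Hence $C'$ is contractible. Put
$$I_\mu=D_\mu C'=\{x\in S_\mu: px=0\text{ and }x\text{ vanishes on the }(n-2)\text{-skeleton}\}.$$

We check that this is an ideal. For $y\in S_\mu$ and $c\in C'$, the element $[y,D_\mu c]=D_\mu[y,c]$ vanishes on the $(n-2)$-skeleton. Its integral over a face of dimension $j\ge n$ lies in $\mathfrak g^{-j}=0$. On a face $F$ of dimension $n-1$, Stokes' formula gives
$$\int_FD_\mu[y,c]=\int_{\partial F}[y,c]\pm\delta_\mu\int_F[y,c]=0,$$
because $c|_{\partial F}=0$ and $\int_F[y,c]\in\mathfrak g^{-n}=0$. So $p[y,D_\mu c]=0$, as required.

The ideals $I_\mu$ are gauge-equivariant and vanish in simplicial degree zero. Define
$$\mathrm{Del}^n(\mathfrak g)=\mathcal G(S/I).$$
This is functorial and satisfies assertion 2. It is an $n$-groupoid because $N_m(S_\mu/I_\mu)=\mathfrak g^{-m}\oplus N_m(C/C')=0$ for $m\ge n$.

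**Step 3: the nerve.** Apply Lemma 2 to $S\to S/I$, with the filtration induced by $F^\bullet\mathfrak g$. Take $q=0$ for $m\le n-2$, and $q=D_\mu\pi\sigma$ for $m\ge n-1$.

The subset $X$ is cut out by the vanishing of the components of $\varphi$ with $m\ge n-1$. Lemma 2 and (4) therefore give natural isomorphisms
$$\overline W\,\mathrm{Del}^n(\mathfrak g)\cong X\cong\gamma(\mathfrak g)\times\prod_{m=1}^{n-2}C^{m+1}(\Delta^\bullet;B_m).$$

**Step 4: the case $n=2$.** A 2-morphism between arrows $\mu\to\nu$ is represented by $e^xu$, with $x\in S_{\nu,1}$ vanishing at vertex $0$. By (1), $x=D_\nu a$ for a unique $a\in\mathfrak g^{-1}[t_1]$ with $a(0)=0$. Since $\mathfrak g^{-2}=0$,
$$[D_\nu a,D_\nu b]=D_\nu[a,\delta_\nu b].$$
Thus $x\mapsto a(1)$ is a Lie homomorphism onto $\mathfrak g^{-1}$ with Deligne's bracket $[a,\delta_\nu b]$. Its kernel is $I_{\nu,1}$.

The source of $e^xu$ is $u$, and its target is $e^{\delta_\nu a(1)}u$. Horizontal composition is $(e^xu)(e^yv)=e^xe^{\mathrm{Ad}_uy}uv$, and it determines vertical composition by the interchange law. These are the formulas defining $\mathrm{MC}^2$ in [BGNT1, §3]. ∎

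## 6. The Whitney bracket

Fix $\mu$, and write $\delta,D$ for $\delta_\mu,D_\mu$. For a constant $k$-form $\xi$ and $a\in\mathfrak g^{-k}$, with $k\ge1$, put
$$x(\xi,a)=\tfrac1kD(\iota\xi\otimes a).$$
By (1), these elements and the constant cocycles span $\Gamma_\mu$.

For a constant $l$-form $\eta$ and $b\in\mathfrak g^{-l}$, we have
$$[x(\xi,a),x(\eta,b)]=(-1)^{kl}x(\xi\eta,[a,b])+\varepsilon_{kl}D(\iota\xi\,\iota\eta\otimes a*b),\qquad \varepsilon_{kl}=\frac{(-1)^{kl+l}}{kl(k+l)}.\tag{5}$$
To verify this, put $\alpha=\iota\xi/k$ and $\beta=\iota\eta/l$, and use
$$d\alpha=\xi,\quad d\beta=\eta,\quad \iota(\xi\eta)=k\alpha\eta+(-1)^kl\xi\beta,\quad \delta(a*b)=(-1)^{k+1}(k+l)[\delta a,\delta b].$$
Both sides of (5) then expand to
$$(-1)^{kl}\Bigl(\xi\eta\otimes[a,b]-(-1)^{k+l}\bigl(\alpha\eta\otimes[\delta a,b]+\xi\beta\otimes[a,\delta b]\bigr)-\alpha\beta\otimes[\delta a,\delta b]\Bigr).$$

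**Proof of Theorem B(2).** The Jacobiator of the Whitney bracket is
$$J(x,y,z)=-\sum_{\rm cyc}p[(1-p)[x,y],z].$$
It vanishes if one argument is constant, since bracketing with a constant commutes with $p$. For $x=x(\xi,a)$, $y=x(\eta,b)$ and $z=x(\zeta,c)$, formula (5) gives
$$p[(1-p)[x,y],z]=\varepsilon_{kl}\,Dp\bigl[(1-p)(\iota\xi\,\iota\eta)\otimes a*b,\ z\bigr].\tag{6}$$

Suppose first that $[a*b,\mathfrak g^{<0}]=0$ for all $a,b$. Only the term containing $[a*b,\delta c]$ with $c\in\mathfrak g^{-1}$ can survive in (6). If $k=l=1$, its coefficient is a function vanishing at the vertices, which $p$ kills. Otherwise $\delta(a*b)$ is a multiple of $(\delta a)*b$ or of $a*(\delta b)$, so
$$[a*b,\delta c]=\pm[\delta(a*b),c]=0.$$
Thus (J) holds.

Now suppose that $\mathfrak g^i=0$ for $i<-2$. Elements of $\Gamma_\mu$ are determined by their faces of dimension $\le2$, so it suffices to work on $\Delta^2$. Put
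$$x_i(a)=x(dt_i,a)\quad(a\in\mathfrak g^{-1}),\qquad x_{12}(e)=x(dt_1dt_2,e)\quad(e\in\mathfrak g^{-2}).$$

On an edge where $t_i$ has slope $v_i$, the form $(1-p)(t_it_j)\,dt_k$ has integral $-v_iv_jv_k/6$. Its projection $\vartheta_{ijk}\in E^1$ is therefore symmetric in $i,j,k$. By (6),
$$J(x_i(a),x_j(b),x_k(c))=\tfrac12D\bigl(\vartheta_{ijk}\otimes T(a,b,c)\bigr).$$
The form $\vartheta_{112}$ has nonzero integral on exactly one edge, so $d\vartheta_{112}\ne0$. Hence these Jacobiators all vanish if and only if $T=0$.

Next consider $J(x_{12}(e),x_i(b),x_j(c))$. Put $\omega=\iota(dt_1dt_2)$. Integration along edges shows that $p\bigl((1-p)(\omega t_i)\,t_j\bigr)$ is symmetric in $i,j$. By (6), this Jacobiator therefore vanishes if both
$$[e*b,\delta c]-[e*c,\delta b]\qquad\text{and}\qquad[b*c,\delta e]$$
vanish. Since $\mathfrak g^{-3}=0$, we have $[\delta e,b]=[\delta b,e]$, and hence $e*b=3[\delta b,e]$. Writing $A=[[\delta b,\delta c],e]$, the two expressions are $3A$ and $2A$. The same identity gives $T(\delta e,b,c)=3A$. So they vanish if $T=0$.

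Finally, if at least two arguments come from $\mathfrak g^{-2}$, every term (6) vanishes for degree reasons. ∎

**Lemma 5.** *If (J) holds, then $N\Gamma_\mu$, with its shuffle bracket, is naturally isomorphic to $\mathfrak g_\mu$ as a DGLA.*

*Proof.* On $\Delta^m$ use the coordinates $u_i=t_i+\dots+t_m$. Let $\epsilon$ be the identity in degree zero. For $a\in\mathfrak g^{-k}$, put
$$\epsilon(a)=(-1)^{k(k-1)/2}\,k!\;x(du_1\cdots du_k,a)\in N_k\Gamma_\mu.$$
This is a linear isomorphism. We have $du_1\cdots du_k=dt_1\cdots dt_k$, and $\iota(dt_1\cdots dt_k)$ restricts to $dt_2\cdots dt_k$ on face $0$. Hence $d_0\epsilon(a)=\epsilon(\delta a)$.

Compatibility with brackets is clear if one argument has degree zero. Otherwise the shuffle bracket of $\epsilon(a)$ and $\epsilon(b)$ is
$$(-1)^{k(k-1)/2+l(l-1)/2}\,k!\,l!\sum_{(A,B)}\operatorname{sgn}(A,B)\;p[x(du_A,a),x(du_B,b)],$$
summed over $(k,l)$-shuffles. The first terms of (5) add up to $\epsilon([a,b])$.

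The second terms contain the form $\sum\operatorname{sgn}(A,B)\,\iota du_A\,\iota du_B$, which is alternating in $u_1,\dots,u_{k+l}$. Each of its monomials $u_iu_j\prod_{h\ne i,j}du_h$ is fixed by a transposition. So this form is zero. ∎

## 7. Proof of Theorem B(1) and B(3)

Consider a gauge orbit $O$ and a system $\mathfrak h$ over $O$, equipped with gauge-equivariant DGLA isomorphisms $N\mathfrak h_\mu\cong\mathfrak g_\mu$ that are the identity in degree zero. We need two cases:

* (i) $\mathfrak h=\Gamma$ with the Whitney bracket, when (J) holds on $O$. Here we use Lemma 5.
* (ii) $\mathfrak h$ is any nilpotent simplicial Lie algebra, $\mathfrak g=N\mathfrak h$, and $O=\{0\}$.

We construct a natural map $\overline W\mathcal G(\mathfrak h)\to\gamma(\mathfrak g)$ and then prove that it is an isomorphism onto the simplices with last vertex in $O$.

**Step 1: a correspondence.** For a simplicial vector space $\mathfrak h$, define
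$$Z(\mathfrak h)_m=Z^0(\Omega_m\otimes N\mathfrak h),\qquad \mathfrak b_m=Z^0\bigl(\Omega_m\otimes N(\mathfrak h^{\Delta^m})\bigr).$$
There are natural maps $\mathfrak h\to\mathfrak b\leftarrow Z(\mathfrak h)$, both the identity in degree zero. The first includes $\mathfrak h_m=N_0(\mathfrak h^{\Delta^m})$ as constant forms. The second comes from the constant maps $\mathfrak h\to\mathfrak h^{\Delta^m}$.

The second map is a weak equivalence. Indeed, it is the diagonal of the maps $Z(\mathfrak h)\to Z(\mathfrak h^{\Delta^j})$, $j\ge0$, and each of these is a weak equivalence by (3).

Let $\mathfrak p_m$ consist of triples $(y,H,z)$, where $y\in\mathfrak h_m$, $z\in Z(\mathfrak h)_m$, and $H:\Delta^m\times\Delta^1\to\mathfrak b$ is a homotopy between their images that is constant at each vertex of $\Delta^m$. Then $\mathfrak p_0=\mathfrak h_0$.

The projection $\mathfrak p\to\mathfrak h$ is a trivial Kan fibration. Without the vertex condition, it is a pullback of the mapping path fibration of a weak equivalence. The vertex condition does not affect lifting against $\partial\Delta^m\subset\Delta^m$ for $m\ge1$. Let $\mathfrak i$ be the contractible kernel.

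**Step 2: natural projections.** We have an exact sequence
$$0\to\mathfrak i_m^\circ\to\mathfrak p_m\to Y_m\to0,\qquad Y_m=\mathfrak h_m\times_{\mathrm{Hom}(\partial\Delta^m,\mathfrak h)}\mathrm{Hom}(\partial\Delta^m,\mathfrak p).$$
We show that it splits naturally in the complex $V=N\mathfrak h$.

Consider the functors $V\mapsto Z^0(A\otimes V)$, where $A$ is a bounded complex in degrees $\ge0$. Such an $A$ is a direct sum of finite-dimensional complexes $A_i$, so the functor is $\bigoplus_i\mathrm{Hom}(A_i^*,V)$. By Yoneda's lemma, natural linear maps between these functors come from chain maps $A\to A'$. Hence this class of functors is closed under kernels.

The class is also closed under finite sums and tensoring with a vector space, and it contains each $V\mapsto V^{-j}$. The functor $Y_m$ is built from the $V^{-j}$ by these operations. It is therefore a direct sum of corepresentable functors, and Yoneda's lemma gives a natural linear section of $\mathfrak p_m\to Y_m$.

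We obtain a natural projection $\mathfrak p_m\to\mathfrak i_m^\circ$. Precomposing with the projection onto $N_m\mathfrak p$ gives a natural projection $q$ that kills degenerate elements.

**Step 3: the comparison map.** If $\mathfrak h$ is a nilpotent simplicial Lie algebra, so are $Z(\mathfrak h)$, $\mathfrak b$ and $\mathfrak p$, and the maps of Step 1 preserve brackets. The subspaces $\mathfrak p(F^i\mathfrak h)$ form a filtration as in Lemma 2, and $q$ preserves it by naturality.

Applying this to each $\mathfrak h_\mu$ gives morphisms of systems $\mathfrak h\leftarrow\mathfrak p\to Z$. Lemma 2 now yields a natural map
$$\Psi:\overline W\mathcal G(\mathfrak h)\cong X\subset\overline W\mathcal G(\mathfrak p)\longrightarrow\overline W\mathcal G(Z)\xrightarrow{\ \theta\ }\gamma(\mathfrak g).$$
It agrees with $\theta$ on vertices and edges.

**Step 4: bijectivity.** By Dold–Kan, the $r$-simplices of $\overline W\mathcal G(\mathfrak h)$ with last vertex $\mu$ are parametrized by an elementary functor of $\mathfrak g$.

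In case (i), the pairs $(\mathfrak g,\mu)$ satisfying (J) include the abelian pairs and are closed under finite products. They are also closed under quotients, because the generators $x(\xi,a)$ lift and $J$ vanishes when an argument is constant. So in both cases Lemma 1 reduces us to abelian pairs $(\mathfrak a,0)$.

As in Proposition 4, $\Psi$ then acts on the Moore complex in dimension $r\ge1$ by a scalar $\Psi_r$. We have $\Psi_1=\theta_1\ne0$, and the chain map condition forces all $\Psi_r\ne0$. Hence $\Psi$ is bijective on simplices with last vertex zero.

It follows that $\Psi$ is always bijective on simplices with a given last vertex in $O$. Case (ii) is part 3. For part 1, set $\mathrm{Del}(\mathfrak g)=\mathcal G(\Gamma)$ and take the union over all orbits. ∎

## 8. Sharpness

**Proof of Theorem C.** If $T=0$, apply Theorem B. Conversely, suppose that $G$ exists and that $T$ does not vanish on $\mathcal V$.

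We restrict to finite-dimensional members of $\mathcal V$. These include its finitely generated free algebras, which are multigraded by their generators because the field is infinite.

**Step 1: differentiation.** By (2), $G_m(\mathfrak g)$ is naturally the set
$$\{x\in\gamma_{m+1}(\mathfrak g):d_0x=0\},$$
with faces $d_{i+1}$ and degeneracies $s_{i+1}$. By (G2) at vertex $1$, this set is naturally a finite product of spaces $\mathfrak g^{-j}$.

Evaluation on free algebras shows that every natural map between such products is given by Lie polynomials in the arguments and their differentials. Thus $G(\mathfrak g)$ is a simplicial connected algebraic group, with identity $0$.

The linear parts of its simplicial operators are obtained by setting brackets equal to zero in the formulas for $\gamma$. By (G1), its tangent simplicial vector space therefore has Moore complex $\mathfrak g$, and so is naturally $\Gamma=Z^0(E\otimes\mathfrak g)$. We obtain a natural simplicial Lie bracket $\{-,-\}$ on $\Gamma$.

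**Step 2: the Jacobi identity.** Let $a,b,c\in\mathfrak g^{-1}$ and $y\in\mathfrak g^0$. Write $x(a)=D(t_1\otimes a)\in N_1\Gamma$, and use $x_1,x_2,x_{12}$ as in §6. Since $x_i(a)\in\ker d_i$, the bracket $\{x_1(a),x_2(b)\}$ lies in $N_2\Gamma$.

Natural bilinear operations are given by bilinear Lie polynomials. Degrees and antisymmetry therefore give scalars $\kappa,\kappa',\lambda$ with
$$\{x(a),x(b)\}=\kappa\,x(a*b),\qquad \{y,x(a)\}=\kappa'x([y,a]),\qquad \{x_1(a),x_2(b)\}=\lambda\,x_{12}([a,b]).$$

Apply $d_0$ to the last equation, using $d_0x_1(a)=\delta a-x(a)$ and $d_0x_2(b)=x(b)$. Since $[a,b]=[b,a]$, the expression $\kappa'[\delta a,b]-\kappa\,a*b$ must be symmetric in $a,b$. Thus $(\kappa'-2\kappa)\,a*b=0$. The operation $*$ is nonzero on $\mathcal V$, so $\kappa'=2\kappa$.

The two degeneracies of $x(a)$ are $x_2(a)$ and $x_1(a)+x_2(a)$. Both preserve brackets, and the mixed terms cancel. Hence
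$$\{x_i(a),x_i(b)\}=\kappa\,x_i(a*b)\qquad(i=1,2).$$
The Jacobi identity for $x_1(a),x_1(b),x_2(c)$ now reads
$$\kappa\lambda\,x_{12}([a*b,c])=\lambda\{x_1(a),x_{12}([b,c])\}-\lambda\{x_1(b),x_{12}([c,a])\}.$$
The cyclic sum of the right side is zero. So $\kappa\lambda T=0$, and therefore $\kappa\lambda=0$.

**Step 3: neither scalar vanishes.** Since $T\ne0$, neither $[\mathfrak g^0,\mathfrak g^{-1}]$ nor $[\mathfrak g^{-1},\mathfrak g^{-1}]$ vanishes throughout $\mathcal V$. Take the free algebras of $\mathcal V$ on $y,a$ and on $a,b$. Divide each by the monomials containing a differential or a repeated generator. By the multigrading, the quotients are the three-dimensional algebras
$$\mathfrak g_{\rm I}=\operatorname{span}(y,a,[y,a]),\qquad \mathfrak g_{\rm II}=\operatorname{span}(a,b,[a,b]),$$
with zero differential. Both belong to $\mathcal V$.

If $\kappa=0$, then $\kappa'=0$, and the bracket for $\mathfrak g_{\rm I}$ vanishes in simplicial degree $1$. If $\lambda=0$, the bracket for $\mathfrak g_{\rm II}$ vanishes in simplicial degree $2$. Here brackets involving $x_{12}([a,b])$ vanish because they are bilinear Lie polynomials with a central argument.

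In either case the bracket vanishes in all degrees, since simplices are determined by their faces of that dimension. So the corresponding $G(\mathfrak g)$ is abelian, and $\gamma(\mathfrak g)$ is a product of abelian Eilenberg–Mac Lane spaces up to homotopy.

But for a nonpositively graded nilpotent DGLA, $\pi_{i+1}\gamma(\mathfrak g)=H^{-i}(\mathfrak g)$, the fundamental group acts by $\exp\operatorname{ad}$, and higher Whitehead products correspond to brackets [BFMT2]. Thus $\pi_1$ acts nontrivially on $\pi_2$ for $\mathfrak g_{\rm I}$, and the Whitehead product $\pi_2\times\pi_2\to\pi_3$ is nonzero for $\mathfrak g_{\rm II}$. Both cases are contradictory. ∎

**Proof of Corollary D.** If $n\le2$ or $w\le2$, then $[a*b,c]=0$ in negative degrees, and Theorem B applies.

Otherwise the category contains all DGLAs of class at most $3$ in degrees $[-2,0]$. These have a single Maurer–Cartan element, so the groupoids in question are simplicial groups. By Theorem C, it suffices to find one such algebra with $T\ne0$.

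Take the free DGLA on $a_1,a_2,a_3$ of degree $-1$. Divide by $F^4\mathfrak g$ and by the ideal $\mathfrak g^{\le-3}+\delta\mathfrak g^{-3}$. Brackets of length three and degree $-1$ are unaffected. Using $\delta(a*b)=2[\delta a,\delta b]$, we find
$$\delta T(a_1,a_2,a_3)=3\sum_{s\in S_3}\operatorname{sgn}(s)\,[\delta a_{s(1)},[\delta a_{s(2)},a_{s(3)}]].$$
In the tensor algebra, the word $(\delta a_1)(\delta a_2)a_3$ has coefficient $3$ in this sum. Hence $T\ne0$. ∎
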